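\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\E}{\mathbb{E}}

\title{On the constant in a problem of Erdős and Graham about consecutive sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there are strictly increasing sequences in $\{1,\ldots,n\}$ with at least $(\frac{\pi-2}{4}-o(1))n^2$ distinct consecutive sums. This follows from an asymptotic formula for the number of consecutive sums of a random subset of $\{1,\ldots,n\}$, which answers a question of Beker. We also show that the constant $\frac{\pi-2}{4}\approx0.285$ is optimal for sequences subjected to any unbounded number of random changes. The optimal constant without such changes remains undetermined.
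\end{abstract}

\section{Introduction}

For a set $A=\{a_1<\ldots<a_k\}$ of positive integers, let
$$S(A):=\Biggl\{\sum_{i=u}^{v}a_i\ \Bigg|\ 1\le u\le v\le k\Biggr\}$$
be its set of consecutive sums. Erdős and Graham \cite{EG} asked whether $|S(A)|$ can have order $n^2$ when $A\subseteq[n]$. The set $[n]$ itself has only $o(n^2)$ consecutive sums, because of the multiplication table phenomenon \cite{Er,Fo}. Beker \cite{Be} gave an affirmative answer and raised the following problem \cite[Question 3.1]{Be}.

\begin{problem}\label{prob}
Determine $\max_{A\subseteq[n]}|S(A)|$ asymptotically.
\end{problem}

The bounds given in \cite{Be} are $0.002\,n^2$ from below, by a rough calculation, and $(\frac{e^2-1}{2(e^2+1)}+o(1))n^2\approx0.381\,n^2$ from above. We know of no later improvement of either. Sequences that need not increase were treated earlier by Hegyvári \cite{He} and by Konieczny \cite{Ko}, who found the asymptotic number of consecutive sums of a random permutation. Other questions about consecutive sums of increasing sequences are studied in the recent works \cite{HPT,Ta}. Our main result brings the lower bound to within a factor of about $4/3$ of the upper bound.

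\begin{theorem}\label{main}
There are sets $A\subseteq[n]$ with $|S(A)|\ge\bigl(\frac{\pi-2}{4}-o(1)\bigr)n^2$.
\end{theorem}

The sets are random. A \emph{$p$-random subset} of $[n]$ contains each element independently with probability $p$. Beker \cite[Question 3.2]{Be} asked whether, for fixed $p\in(0,1)$, such a set has $\gg n^2$ consecutive sums with high probability. We obtain an asymptotic formula, valid even for $p$ very close to $1$. Put
$$c(p):=\frac{p^2}{2}\int_0^\infty\frac{e^{-pz}}{\cosh^2z}\,dz,\qquad\kappa:=\log4-1\approx0.386.$$
The function $c$ is continuous on $[0,1]$, and substituting $v=e^{-z}$ gives $c(1)=\int_0^1\frac{2v^2}{(1+v^2)^2}\,dv=\frac{\pi-2}{4}$.

\begin{theorem}\label{random}
Fix $\varepsilon>0$ and let $p=p(n)\in[0,1]$ satisfy $(1-p)n\ge(\log n)^{\kappa+\varepsilon}$. If $A$ is a $p$-random subset of $[n]$, then
$$\E\bigl||S(A)|-c(p)n^2\bigr|=o(n^2).$$
In particular, $|S(A)|=(c(p)+o(1))n^2$ with high probability.
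\end{theorem}

Theorem \ref{main} follows by taking, say, $p=1-n^{-1/2}$. We do not solve Problem \ref{prob} itself. We do solve it when the set has to withstand a little noise, and the answer is then the constant of Theorem \ref{main}.

\begin{theorem}\label{noise}
Let $q=q(n)$ satisfy $q\to0$ and $qn\to\infty$, and let $B$ be a $q$-random subset of $[n]$. Then
$$\max_{A\subseteq[n]}\E|S(A\triangle B)|=\Bigl(\frac{\pi-2}{4}+o(1)\Bigr)n^2.$$
\end{theorem}

Here the expected number $qn$ of changes may tend to infinity arbitrarily slowly.

The proof in \cite{Be} combines an additive energy bound with the Cauchy--Schwarz inequality, which loses a constant factor. We instead reveal $A$ from left to right. The randomness in a short interval translates all the consecutive sums that span it, and this makes the new sums almost independent of the old ones. It then remains to count equalities between sums whose endpoints are close. Section 2 contains these arguments. In Section 3, we discuss what is left open and show that the exponent $\kappa$ in Theorem \ref{random} cannot be lowered:

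\begin{proposition}\label{sharp}
Fix $\varepsilon\in(0,\kappa)$. If $A\subseteq[n]$ omits at most $(\log n)^{\kappa-\varepsilon}$ elements of $[n]$, then $|S(A)|=o(n^2)$.
\end{proposition}

\noindent\textbf{Notation.} We write $[n]=\{1,\ldots,n\}$, and $o(\cdot)$ refers to $n\to\infty$ with $\varepsilon$ and $R$ fixed. Constants implied by $O(\cdot)$ and $\ll$ never depend on $R$. For a function $f$ on $\mathbb Z$ or $\mathbb R$, put $\tilde f(t)=f(-t)$. Norms and convolutions use counting measure on $\mathbb Z$ and Lebesgue measure on $\mathbb R$. On $\mathbb Z$, we set $\hat f(\alpha)=\sum_tf(t)e^{2\pi i\alpha t}$, and $\|\alpha\|$ is the distance from $\alpha$ to the nearest integer. The number of prime factors of $m$ is $\Omega(m)$ with multiplicity and $\omega(m)$ without. By the Hardy--Ramanujan theorem \cite{HR}, both are $(1+o(1))\log\log n$ for all but $o(n)$ integers $m\le2n$.

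\section{Proof of Theorems \ref{random} and \ref{noise}}

Given $A\subseteq[n]$, put $s(y):=\sum_{z\in A,\,z\le y}z$ for real $y\ge0$. By a \emph{pair} we mean $(x,y)\in A^2$ with $x<y$, and its \emph{value} is $s(y)-s(x)$. The set $S(A)$ consists of the values of pairs and at most $n$ further integers. For an integer $R\ge2$, let $\Delta_R(A)$ be the number of pairs $(x,y)$ for which another pair $(x',y')$ has the same value and $|y-y'|\le n/R$.

We describe the large-scale density of $A$ by a measurable function $w\colon[0,1]\to[0,1]$. Define
$$F(u):=\int_0^uvw(v)\,dv,\qquad\rho(\tau):=\frac1{\min\{u\mid F(u)\ge\tau\}}\quad(0<\tau\le F(1)),$$
and $\rho:=0$ elsewhere. Since $F(u)\le u^2/2$, we have $\rho(\tau)\le\tau^{-1/2}1_{(0,1]}(\tau)$. The map $F$ sends the measure $uw(u)\,du$ to Lebesgue measure on $[0,F(1)]$, and $\rho(F(u))=1/u$ for $u>0$ outside the intervals on which $F$ is constant. Hence $F$ sends $w(u)\,du$ to $\rho(\tau)\,d\tau$. Writing $\lambda_w:=\rho*\tilde\rho$, we therefore have
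\begin{equation}\label{image}
\int_0^\infty\psi(\tau)\lambda_w(\tau)\,d\tau=\iint_{0<u<v<1}\psi(F(v)-F(u))\,w(u)w(v)\,du\,dv
\end{equation}
for bounded measurable $\psi$. One should think of $\lambda_w(\tau)$ as the mean number of representations of an integer near $\tau n^2$. If these numbers are Poisson distributed, then $|S(A)|/n^2$ is close to
$$\Phi(w):=\int_0^\infty\bigl(1-e^{-\lambda_w(\tau)}\bigr)\,d\tau.$$
Both theorems rest on the following result. It says that this prediction is always an upper bound, and that any shortfall is accounted for by $\Delta_R$.

\begin{theorem}\label{poisson}
Let $n$ tend to infinity along some sequence. Let $A$ contain each $x\in[n]$ independently with probability $p_x\in[q,1-q]$, where $p_x$ and $q$ may depend on $n$ and $qn\to\infty$. Suppose that $\frac1n\sum_{x\le un}p_x\to\int_0^uw$ for every $u\in[0,1]$. Then for each fixed $R\ge2$ there is a random variable $Y\ge0$ with $\E Y\le\E\Delta_R(A)$ and
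$$\E\bigl||S(A)|+Y-\Phi(w)n^2\bigr|\le\bigl(O(R^{-1/2})+o(1)\bigr)n^2.$$
\end{theorem}

We prepare for the proof with two lemmas, both under the hypotheses of Theorem \ref{poisson}. Set
$$M:=qn,\qquad\ell:=\lceil nM^{-1/6}\rceil,\qquad H:=\lceil nM^{1/8}\rceil,\qquad\chi:=H^{-1}1_{[H]}.$$
Thus $\ell=o(n)$, $n=o(H)$ and $H=o(n^2)$. The first lemma shows that the randomness in $\ell$ consecutive positions smooths out any set at scale $H$.

\begin{lemma}\label{smooth}
Let $I\subseteq[n]$ consist of $\ell$ consecutive integers, and let $\nu$ be the probability mass function of $\sum_{z\in A\cap I}z$. Then $\|1_D*\nu-1_D*\nu*\chi\|_1=o(n^2)$, uniformly in $I$ and $D\subseteq[n^2]$.
\end{lemma}
\begin{proof}
As $p_z(1-p_z)\ge q/2$, we have
$$|\hat\nu(\alpha)|=\prod_{z\in I}\bigl(1-4p_z(1-p_z)\sin^2\pi\alpha z\bigr)^{1/2}\le\exp\Bigl(-q\sum_{z\in I}\sin^2\pi\alpha z\Bigr).$$
Writing $\Sigma=|\hat1_I(\alpha)|$, we also have
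$$2\sum_{z\in I}\sin^2\pi\alpha z\ge\ell-\Sigma\gg\ell\min(1,\ell\|\alpha\|)^2.$$
For $\|\alpha\|\ge1/\ell$, the last step holds because $\Sigma\le1/(2\|\alpha\|)$. Otherwise it follows from $\ell^2-\Sigma^2=2\sum_{z,z'\in I}\sin^2\pi\alpha(z-z')\gg\ell^4\|\alpha\|^2$. Since $|1-\hat\chi(\alpha)|\ll\min(1,H\|\alpha\|)$, there is an absolute constant $\gamma>0$ such that
$$\sup_\alpha|\hat\nu(\alpha)(1-\hat\chi(\alpha))|\ll\frac H{\ell\sqrt{q\ell}}+e^{-\gamma q\ell}\ll M^{-1/8}.$$
By Parseval's identity, the function in the statement has $\ell^2$ norm $O(nM^{-1/8})$. Its support has size $O(n^2)$, so the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

For $j\in[R]$, let $I_j$ be the set of integers in $((j-1)n/R,jn/R]$, and let $I_j'$ consist of its first $\ell$ elements. A pair $(x,y)$ has \emph{type $j$} if $x\le(j-1)n/R$ and $y\in I_j\setminus I_j'$. Let $r_j(t)$ count the pairs of type $j$ and value $t$. Let $\rho_j^-$ and $\rho_j^+$ be the restrictions of $\rho$ to $(0,F(\frac{j-1}R)]$ and $(F(\frac{j-1}R),F(\frac jR)]$ respectively, so that $\|\rho_j^+\|_1\le1/R$. Put
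$$\lambda_j:=\rho_j^+*\widetilde{\rho_j^-},\qquad\mu_j(t):=n^2\int_{(t-1)/n^2}^{t/n^2}\lambda_j(\tau)\,d\tau.$$
For $f$ on $\mathbb Z$, write $f^\sharp(\tau):=f(\lceil n^2\tau\rceil)$. Then $\|f\|_1=n^2\|f^\sharp\|_1$, and $\mu_j^\sharp\to\lambda_j$ in $L^1$.

\begin{lemma}\label{density}
For each $j\in[R]$, we have $\E\|r_j*\chi-\mu_j\|_1=o(n^2)$.
\end{lemma}
\begin{proof}
For fixed $u$, the variable $s(un)/n^2$ has variance at most $1/n$, and its mean tends to $F(u)$ by partial summation. As $s$ is monotone and $F$ is continuous, $\sup_u|s(un)/n^2-F(u)|\to0$ in probability. The norm in the statement never exceeds $2n^2$. It therefore suffices to show that it is $o(n^2)$ for every deterministic sequence of sets $A$ along which this supremum tends to $0$.

Let $f^-$ and $f^+$ be the indicator functions of $\{s(x)\mid x\in A,\ x\le(j-1)n/R\}$ and $\{s(x)\mid x\in A\cap I_j\}$. Then $\|r_j-f^+*\widetilde{f^-}\|_1\le\ell n$. Form $h^\pm$ from $f^\pm$ by spreading the unit mass at each $s(x)$ evenly over the $x$ integers in $(s(x)-x,s(x)]$. This moves each of the at most $n^2$ unit masses making up $f^+*\widetilde{f^-}$ by at most $n$. A translation by at most $n$ changes $\chi$ by at most $2n/H$ in $\ell^1$, so
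$$\|r_j*\chi-h^+*\widetilde{h^-}*\chi\|_1\le\ell n+2n^3/H=o(n^2).$$

The intervals $(s(x)-x,s(x)]$ with $x\in A$ partition $(0,s(n)]$. Thus $h^-$ and $h^+$ are the restrictions of $h(t):=1/\min\{x\mid s(x)\ge t\}$ to $(0,s(\frac{(j-1)n}R)]$ and $(s(\frac{(j-1)n}R),s(\frac{jn}R)]$. It follows that $(nh^\pm)^\sharp\to\rho_j^\pm$ at all but countably many points. Since $s(x)\le x^2$, these functions are dominated by $\tau^{-1/2}1_{(0,1]}(\tau)$, so the convergence also holds in $L^1$. Finally,
$$(h^+*\widetilde{h^-}*\chi)^\sharp(\tau)=\frac1H\sum_{b=1}^H\int(nh^+)^\sharp\Bigl(\tau+\frac{\lceil n^2\sigma\rceil-b}{n^2}\Bigr)(nh^-)^\sharp(\sigma)\,d\sigma.$$
The shift in the first factor is $\sigma+o(1)$ uniformly. By continuity of translation in $L^1$, the right-hand side tends to $\lambda_j$ in $L^1$. The same is true of $\mu_j^\sharp$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poisson}]
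Let $D_j\subseteq[n^2]$ be the support of $r_j$, so that $|D_j|\ll n^2/R$. A pair with no type either has both coordinates in one $I_j$ or has its second coordinate in some $I_j'$. Hence
\begin{equation}\label{union}
|S(A)|=|D_1\cup\ldots\cup D_R|+O(n^2/R)+o(n^2).
\end{equation}
Two pairs with the same type and value are both counted by $\Delta_R(A)$, so
\begin{equation}\label{loss}
\sum_j\|r_j-1_{D_j}\|_1\le\Delta_R(A).
\end{equation}

Let $\E_j$ denote expectation conditional on $A\cap[1,(j-1)n/R]$. Every pair of type $j$ spans the whole of $I_j'$. Therefore $D_j$ is the translate by $\sum_{z\in A\cap I_j'}z$ of a set $D\subseteq[n^2]$ determined by $A\setminus I_j'$. Conditioning on $A\setminus I_j'$ and applying Lemma \ref{smooth}, we obtain $\|\E_j1_{D_j}-\E_j(1_{D_j}*\chi)\|_1=o(n^2)$. Together with Lemma \ref{density}, this gives
\begin{equation}\label{cond}
\E_j1_{D_j}=\mu_j-\beta_j+\eta_j,\qquad\beta_j:=\E_j\bigl((r_j-1_{D_j})*\chi\bigr)\ge0,\qquad\E\|\eta_j\|_1=o(n^2).
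\end{equation}

We now follow the integers that have not yet been represented. For $0\le j\le R$, define
$$U_j:=[n^2]\setminus(D_1\cup\ldots\cup D_j),\qquad W_j:=\exp\Bigl(-\sum_{i>j}\mu_i\Bigr),\qquad\Psi_j:=\sum_{t\in U_j}W_j(t).$$
Then $\Psi_R=|U_R|$, and $\Psi_j-\Psi_{j-1}$ is the sum of $W_j\cdot(1-1_{D_j}-e^{-\mu_j})$ over $U_{j-1}$. By \eqref{cond},
$$1-1_{D_j}-e^{-\mu_j}=(\E_j1_{D_j}-1_{D_j})+\beta_j-\eta_j-(e^{-\mu_j}-1+\mu_j).$$
We consider the contributions of these four terms to $\Psi_R-\Psi_0$, using $0\le W_j\le1$.

The set $U_{j-1}$ is determined by $A\cap[1,(j-1)n/R]$. So the first term contributes $R$ martingale differences, each of size $O(n^2/R)$. By orthogonality, their sum has mean absolute value $O(n^2R^{-1/2})$.

The second term contributes a random variable $Y\ge0$, and $\E Y\le\E\Delta_R(A)$ by \eqref{loss}. The third contributes $o(n^2)$ in mean absolute value.

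For the fourth, note that $0\le e^{-\mu}-1+\mu\le\mu^{3/2}$ for $\mu\ge0$. The inequalities of Jensen and Young give
$$\sum_j\sum_t\mu_j(t)^{3/2}\le n^2\sum_j\|\lambda_j\|_{3/2}^{3/2}\le n^2\sum_j\bigl(\|\rho_j^+\|_1\|\rho\|_{3/2}\bigr)^{3/2}\ll n^2R^{-1/2}.$$

Altogether, $\E|\Psi_R-\Psi_0-Y|\le(O(R^{-1/2})+o(1))n^2$. On $(0,\infty)$ we have $\lambda_w-\sum_j\lambda_j=\sum_j\rho_j^+*\widetilde{\rho_j^+}$, which has $L^1$ norm at most $1/R$. Since $\mu_j^\sharp\to\lambda_j$ in $L^1$, it follows that
$$n^2-\Psi_0=\sum_{t\in[n^2]}\bigl(1-e^{-\sum_j\mu_j(t)}\bigr)=\bigl(\Phi(w)+O(1/R)+o(1)\bigr)n^2.$$
As $n^2-\Psi_R=|D_1\cup\ldots\cup D_R|$, the theorem follows from \eqref{union}.
\end{proof}

Next we evaluate and maximise $\Phi$.

\begin{lemma}\label{phi}
If $w$ is the constant $p\in(0,1]$, then $\Phi(w)=c(p)$. For every $w$, we have $\Phi(w)\le c(1)$.
\end{lemma}
\begin{proof}
For $w\equiv p$, we have $\rho(\tau)=\sqrt{p/(2\tau)}$ on $(0,p/2]$. Hence, on this interval,
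$$\lambda_w(\tau)=\frac p2\int_0^{p/2-\tau}\frac{d\sigma}{\sqrt{\sigma(\sigma+\tau)}}=p\operatorname{arcosh}\sqrt{\frac p{2\tau}},$$
and $\lambda_w(\tau)=0$ for $\tau>p/2$. For $z>0$, the set of $\tau>0$ with $\lambda_w(\tau)>pz$ thus has measure $p/(2\cosh^2z)$. Integrating this against $pe^{-pz}\,dz$ gives $\Phi(w)=c(p)$.

Let $\lambda^*$ be the function just computed for $p=1$, and put $\psi=e^{-\lambda^*}$, which is non-decreasing on $(0,\infty)$. For general $w$, concavity gives
$$1-e^{-\lambda_w}\le1-e^{-\lambda^*}+\psi\cdot(\lambda_w-\lambda^*).$$
Since $w\le1$ and $F(v)-F(u)\le(v^2-u^2)/2$ for $u<v$, identity \eqref{image} shows that $\int_0^\infty\psi\lambda_w\le\int_0^\infty\psi\lambda^*$. The claim follows on integrating.
\end{proof}

To obtain lower bounds from Theorem \ref{poisson}, we need to control $\Delta_R$.

\begin{proposition}\label{repeat}
Under the hypotheses of Theorem \ref{random}, $\E\Delta_R(A)\le(O(R^{-1/2})+o(1))n^2$.
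\end{proposition}

As in Beker's energy estimate \cite[Section 2]{Be}, we reduce to a linear Diophantine equation whose solubility is a congruence condition. The next lemma bounds the probability of that condition. For $p$ close to $1$, it is important that the all-zero outcome is excluded.

\begin{lemma}\label{geom}
Let $p\in(0,1)$ and $q=1-p$, and let $g$ divide the positive integers $k$ and $k'$. Let $G_1,\ldots,G_k,G_1',\ldots,G_{k'}'$ be independent, each taking the value $i\ge0$ with probability $pq^i$. Put $T=\sum_i(k+1-i)G_i$ and $T'=\sum_i(k'+1-i)G_i'$. Then, for every integer $a$,
$$\mathbb P\bigl(T-T'\equiv a\ (\mathrm{mod}\ g)\text{ and the }G_i,G_i'\text{ are not all zero}\bigr)\le\frac1{pg}.$$
\end{lemma}
\begin{proof}
Put $m=k+k'$ and $v_d=-\frac md\log(1-q^d)$. Let $\zeta$ be a root of unity of order $d\mid g$. We have $\E\zeta^{iG_1}=p/(1-q\zeta^i)$ and $\prod_{i=1}^d(1-q\zeta^i)=1-q^d$. Therefore
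$$\E\zeta^{T-T'}=p^m(1-q^d)^{-m/d}=e^{v_d-v_1}.$$
The all-zero outcome contributes $p^m=e^{-v_1}$ to this expectation. By Fourier inversion modulo $g$, the probability in question is at most
$$\frac1g\sum_{d\mid g}d\,e^{-v_1}(e^{v_d}-1).$$
The term with $d=1$ is at most $1$. For $d\ge2$, the power series of the logarithm gives $v_d\le q^{d-1}v_1/d\le v_1/2$. The corresponding term is then at most $dv_de^{v_d-v_1}\le q^{d-1}v_1e^{-v_1/2}\le q^{d-1}$. Finally, $\sum_{d\ge1}q^{d-1}=1/p$.
\end{proof}

The excluded outcome leads to a question about the multiplication table. The following lemma is a variant of the multiplicative energy calculation of Soundararajan and Xu \cite{SX} for short intervals, where the exponent $\kappa$ also appears. We use a special case of Shiu's theorem \cite{Sh}: for $f(m)=2^{-\Omega(m)}$,
\begin{equation}\label{shiu}
\sum_{X-V<m\le X}f(m)\ll\frac V{\sqrt{\log X}}\qquad(X\ge2,\ X^{1/3}\le V\le X).
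\end{equation}

\begin{lemma}\label{table}
Fix $\delta>0$. There are only $o(n^2)$ points $(u,v)\in[2n]^2$ such that $uv=u'v'$ for some positive integers $u',v'$ with $0<|v-v'|\le n(\log n)^{-\kappa-\delta}$.
\end{lemma}
\begin{proof}
Put $\eta=\delta/3$, $L=\log\log n$ and $Z=(\log n)^{\kappa+2\eta}$. Discarding $o(n^2)$ points, we may assume that $v\ge n(\log n)^{-\eta}$ and $\Omega(uv)\le(2+\eta)L$. The latter implies $(\log n)^{1+\kappa+\eta}f(uv)\ge1$.

With $a=\gcd(v,v')$, we can write $v=ab$, $v'=ab'$ and $u=b'd$. Then $0<|b'-b|\le b/Z$. In particular $b\ge Z$ and $b'\ge b/2$, so $a,d\le4n/b$. As $f$ is completely multiplicative, the number of remaining points is at most
$$(\log n)^{1+\kappa+\eta}\sum_{Z\le b\le2n}f(b)\Biggl(\sum_{0<|b'-b|\le b/Z}f(b')\Biggr)\Biggl(\sum_{a\le4n/b}f(a)\Biggr)^2.$$
The sum over $b'$ is $\ll_\delta\frac bZ\sqrt{L/\log b}$. This follows from \eqref{shiu} if $b\ge Z^2$, and from the trivial bound $2b/Z$ otherwise. Applying \eqref{shiu} to the sum over $a$, we bound the total by
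$$\ll_\delta n^2(\log n)^{1-\eta}\sqrt L\sum_{2\le b\le2n}\frac{f(b)}{b\sqrt{\log b}\,\log(4n/b)}.$$
Let $J=\lfloor\log_2(2n)\rfloor$. By \eqref{shiu} once more, the range $2^i\le b<2^{i+1}$ contributes $\ll1/(i(J+1-i))$ to the last sum, for $1\le i\le J$. That sum is therefore $\ll L/\log n$, and the total is $\ll_\delta n^2L^{3/2}(\log n)^{-\eta}=o(n^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{repeat}]
We may assume that $p>0$. Put $q=1-p$ and $K=\lfloor n\sqrt{2/R}\rfloor$. A sum of distinct positive integers not exceeding $n^2/R$ has at most $K$ terms. So at most $nK$ pairs have value at most $n^2/R$, and we discard them.

Suppose that $(x,y)$ and $(x',y')$ have the same value, greater than $n^2/R$, and that $y<y'\le y+n/R$. Then $x<x'$ and
\begin{equation}\label{coin}
s(x')-s(x)=s(y')-s(y)\le n^2/R,
\end{equation}
which forces $x'<y$. The numbers $k=|A\cap(x,x']|$ and $k'=|A\cap(y,y']|$ satisfy $1\le k'<k\le K$. Call $(x,x',y,y')$ a \emph{coincidence}, and call it \emph{solid} if $A$ contains all the integers in $[x,x']\cup[y,y']$.

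We first count the coincidences that are not solid. Fix $k$ and $k'$, and put $g=\gcd(k,k')$. Write the elements of $A\cap(x,x']$ as $x+i+G_1+\ldots+G_i$ for $i\in[k]$, with $G_i\ge0$. Define $G_1',\ldots,G_{k'}'$ from $A\cap(y,y']$ in the same way. Since $[x,x']$ and $[y,y']$ are disjoint, given values of $x$, $y$ and these gaps occur with probability $p^2\prod_ipq^{G_i}\prod_ipq^{G_i'}$. In the notation of Lemma \ref{geom}, the equality in \eqref{coin} reads
$$kx-k'y=\binom{k'+1}2-\binom{k+1}2+T'-T.$$
This has no solution unless $T-T'$ lies in one particular class modulo $g$, depending only on $k$ and $k'$. In that case it fixes $y$ modulo $k/g$, so it has at most $2ng/k$ solutions $(x,y)\in[n]^2$. By Lemma \ref{geom}, the expected number of non-solid coincidences is at most
$$\sum_{1\le k'<k\le K}p^2\cdot\frac{2ng}k\cdot\frac1{pg}\le2nK.$$
Each of them involves two pairs.

For a solid coincidence, the equality in \eqref{coin} becomes
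$$(y-x)(y+x+1)=(y'-x')(y'+x'+1).$$
Let $V=n(\log n)^{-\kappa-\varepsilon/2}$. A given integer lies in a run of more than $V/2$ consecutive integers contained in $A$ with probability at most $2p^{V/4}\le2e^{-qV/4}=o(1)$. So, in expectation, only $o(n^2)$ pairs have a coordinate in such a run. If any other pair is one of the two pairs in a solid coincidence, then $0<(y'+x'+1)-(y+x+1)\le V$. Its image under the injection $(x,y)\mapsto(y-x,y+x+1)$ is then counted by Lemma \ref{table} with $\delta=\varepsilon/2$. Altogether, $\E\Delta_R(A)\le5nK+o(n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
By passing to subsequences, we may assume that $p\to p_0\in[0,1]$. If $p_0=0$, then $\E|S(A)|\le\E|A|^2=o(n^2)$ and $c(p)\to0$. Otherwise, Theorem \ref{poisson} applies with $q=\min(p,1-p)$ and $w\equiv p_0$. By Lemma \ref{phi} and Proposition \ref{repeat},
$$\limsup_{n\to\infty}n^{-2}\,\E\bigl||S(A)|-c(p_0)n^2\bigr|\ll R^{-1/2}$$
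for every $R\ge2$. Now let $R\to\infty$ and use the continuity of $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noise}]
For each $n$, let $A$ attain the maximum. The set $A\triangle B$ contains each $x\in[n]$ independently with probability $p_x\in\{q,1-q\}$. By Helly's selection theorem, every subsequence has a further subsequence along which $\frac1n\sum_{x\le un}p_x$ converges for all $u\in[0,1]$. The limit is non-decreasing and $1$-Lipschitz, so it equals $\int_0^uw$ for some $w\colon[0,1]\to[0,1]$. We apply Theorem \ref{poisson}, discard $Y\ge0$ and let $R\to\infty$. With Lemma \ref{phi}, this gives $\E|S(A\triangle B)|\le(c(1)+o(1))n^2$.

For the lower bound, let $A$ be a $(1-n^{-1/2})$-random subset of $[n]$, independent of $B$. Then $A\triangle B$ is $p$-random, where $p\to1$ and $1-p\ge(1-q)n^{-1/2}$. By Theorem \ref{random}, the mean of $|S(A\triangle B)|$ over $A$ and $B$ is $(c(1)+o(1))n^2$. Some choice of $A$ does at least as well.
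\end{proof}

\section{Concluding remarks and open problems}

By Theorem \ref{random}, deleting about $(\log n)^{\kappa+\varepsilon}$ random elements from $[n]$ raises the number of consecutive sums from $o(n^2)$ to $(\frac{\pi-2}4+o(1))n^2$. To see that $(\log n)^{\kappa-\varepsilon}$ deletions never suffice, we adapt Erdős's argument \cite{Er} for the multiplication table.

\begin{proof}[Proof of Proposition \ref{sharp}]
Suppose that $A$ omits $m$ elements, so that it is a union of at most $m+1$ runs of consecutive integers. For a pair $(x,y)$, put $u=y-x$, $v=y+x+1$ and $N=uv\le2n^2$. The value of the pair is $N/2$ minus the sum of the omitted elements between $x$ and $y$. That sum depends only on the runs containing $x$ and $y$. Among the pairs with a given $N$, the coordinate $y$ increases with $x$. These pairs therefore meet at most $2m+1$ combinations of runs, and so have at most $2m+1$ distinct values.

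We have $\omega(N)=\omega(u)+\omega(v)-\omega(\gcd(u,v))$, and the last term has bounded mean over $[2n]^2$. Hence $\omega(N)\ge(2-\varepsilon)\log\log n$ for all but $o(n^2)$ pairs. Any such $N$ has at least $(\log n)^{1+\kappa-\varepsilon\log2}$ divisors. The integers up to $2n^2$ have $O(n^2\log n)$ divisors in total, so there are $O(n^2(\log n)^{-\kappa+\varepsilon\log2})$ such $N$. Consequently,
$$|S(A)|\ll(2m+1)\,n^2(\log n)^{-\kappa+\varepsilon\log2}+o(n^2)=o(n^2).\qedhere$$
\end{proof}

For Problem \ref{prob}, Theorem \ref{main} and Beker's upper bound now give
$$0.285\ldots=\frac{\pi-2}4\le\liminf_{n\to\infty}\max_{A\subseteq[n]}\frac{|S(A)|}{n^2}\le\limsup_{n\to\infty}\max_{A\subseteq[n]}\frac{|S(A)|}{n^2}\le\frac{e^2-1}{2(e^2+1)}=0.380\ldots.$$
Theorem \ref{noise} suggests that the lower bound is the truth. It does not prove this, because a single change to $A$ can translate a positive proportion of the consecutive sums.

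\begin{question}
Is $\max_{A\subseteq[n]}|S(A)|=\bigl(\frac{\pi-2}4+o(1)\bigr)n^2$?
\end{question}

Our construction uses randomness in an essential way, whereas \cite{Be} also gives explicit sets with $\gg n^2$ consecutive sums. It would be good to have explicit examples with the new constant.

\begin{question}
Let $A$ be obtained from $[n]$ by removing the multiples of $\lfloor\sqrt n\rfloor$. Is it true that $|S(A)|=\bigl(\frac{\pi-2}4+o(1)\bigr)n^2$?
\end{question}

\end{document}
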